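\documentclass[twocolumn,preprintnumbers]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Friedmann-Robertson-Walker like cosmologies without symmetry\\
from frozen string networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We return to the cosmologies of Kim and of Cataldo, Ar\'ostica and
Bahamonde, in which a spherically symmetric space expands according to
the Friedmann equations. There the metric and the splitting of the
matter are postulated, and the static part of the matter has no
equations of motion of its own. We take as source a perfect fluid and
a three-dimensional network of identical Nambu-Goto strings with
triple junctions, frozen into the fluid and treated in mean field.
Assuming no symmetry and no equation of state, we prove that every
expanding solution with $\rho_c+P_c\neq0$ is locally of
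Friedmann-Robertson-Walker like form and obeys the standard Friedmann
equations with some curvature constant $K$. A Riemannian
three-manifold occurs as the spatial section if and only if all its
sectional curvatures exceed $K$. For strings without junctions this
condition is not sufficient.
\end{abstract}
\maketitle

\section{Introduction}
The Friedmann equations govern many spacetimes besides the
Friedmann-Robertson-Walker (FRW) ones. Kim~\cite{Kim} noticed this for
a universe containing a wormhole, and the authors of Ref.~\cite{CAB}
extended his analysis to the FRW-like metrics
\begin{equation}\label{metric}
ds^2=-dt^2+R(t)^2\,h_{ij}(x)\,dx^idx^j
\end{equation}
with the spherically symmetric spatial part
\begin{equation}\label{sph}
h=\frac{dr^2}{1-kr^2-b(r)/r}+r^2d\Omega^2 .
\end{equation}
They write the energy density as
\begin{equation}\label{ansatz}
\rho=\rho_c(t)+\frac{\rho_w(r)}{R(t)^2},
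\end{equation}
and treat the radial and lateral pressures in the same way. The
Einstein equations then separate, with two constants $l$ and $m$. For
$l=-3m$ the cosmic part is conserved and satisfies
\begin{align}
3H^2+\frac{3K}{R^2}&=\kappa\rho_c+\Lambda, \label{F1}\\
-2\frac{\ddot R}{R}-H^2-\frac{K}{R^2}&=\kappa P_c-\Lambda, \label{F2}
\end{align}
where $\kappa=8\pi G$, $H=\dot R/R$ and $K=k-m$. The static density
$\rho_w$ and pressures $P^r_w$, $P_w$ are read off from $b(r)$. This
leaves open what the static matter is, which geometries it can
support, and why Eqs.~(\ref{metric}) and~(\ref{ansatz}) should hold.

If the stress is simply read off, spherical symmetry plays no role.
Any three-metric $h$ is allowed once the anisotropic stress is set
equal to its trace-free Ricci tensor~\cite{Mimoso,Coley}, and this
prescription has been applied to the Thurston geometries~\cite{Awwad}.
Matter that obeys its own field equations has been found for special
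geometries. Thorsrud~\cite{Thorsrud} classified the solutions with
free $p$-forms in a class of homogeneous models, and
Ref.~\cite{Hernandez} gives necessary conditions for self-interacting
$p$-forms. The authors of Ref.~\cite{Alencar} find scalar sources for
particular evolving wormholes, and obstructions to doing so in
general. In Ref.~\cite{Kozaki} symmetric spacetimes are deformed by a
cloud of Nambu-Goto strings lying along a single vector field.

We shall answer the three questions, for arbitrary $h$, with one fixed
kind of matter. It is a string network that is carried along by the
cosmic flow. Such frustrated networks are a familiar source of an
energy density proportional to $R^{-2}$ in FRW models~\cite{networks}.
As in the string clouds of Letelier and Stachel~\cite{clouds}, or in
the Einstein-Vlasov system, each constituent solves its equations of
motion in the smooth metric generated by the whole ensemble.

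Specifically, let $u$ be the four-velocity of a perfect fluid with
density $\rho_c$ and pressure $P_c$, which may now depend on all
coordinates, and put $H=\nabla_\alpha u^\alpha/3$. All fields are
smooth. We write spacetime as $I\times M$, with flow lines
$I\times\{x\}$. An arc is a compact oriented immersed curve $c$ in
$M$. It sweeps out a timelike sheet $I\times c$, and $e$ denotes the
unit vector along the sheet that is orthogonal to $u$ and oriented
like $c$. A star is a triple of arcs, its legs, with a common initial
point. We call a star frozen if its three sheets solve the Nambu-Goto
equation and if, along their common flow line,
\begin{equation}\label{junction}
e_1+e_2+e_3=0 .
\end{equation}
This is the junction condition for three strings of the same tension
$\mu>0$~\cite{CKS}. The legs of a frozen star are therefore tangent to
one plane at their initial point.

A {\em frozen network} is a positive measure ${\cal J}$ on frozen
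stars, with a finite number of junctions and a finite length of string
in each compact part of $M$, and without free ends. The last condition
means that the measure $\Pi$ on arcs, defined as the sum of the three
marginals of ${\cal J}$, is invariant under reversal of the arcs. The
far end of a leg is then distributed like the beginning of a leg, so
that one can attach there a conditionally distributed star and
continue indefinitely. The energy-momentum tensor $T_s$ is the sum of
the Nambu-Goto tensors. For a test tensor $\phi$,
\begin{multline}\label{Ts}
\int T_s^{\alpha\beta}\phi_{\alpha\beta}\,dV\\
=\frac{\mu}{2}\int d\Pi(c)\int_{I\times c}
(u^\alpha u^\beta-e^\alpha e^\beta)\phi_{\alpha\beta}\,d\Sigma ,
\end{multline}
where the factor $1/2$ appears because $\Pi$ counts each string from
both ends. We call the network {\em three-dimensional} if $T_s$ is
smooth, none of its principal pressures vanishes, and at each point of
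$M$ at least three different planes are planes of its stars or limits
of such planes.

Notice that $T_s$ satisfies the dominant and strong energy conditions.
It is also conserved. Indeed, for
$\phi_{\alpha\beta}=\nabla_\alpha\xi_\beta$ the integral over an
extremal sheet reduces to its two boundary terms. These contribute
equally, by the reversal invariance of $\Pi$, and their sum over the
legs of each star vanishes by Eq.~(\ref{junction}). The Einstein
equations then imply that the fluid is conserved as well.

Our result has two parts. Let ${\cal R}_{ij}$ and ${\cal G}_{ij}$
denote the Ricci and Einstein tensors of $h$.

{\em (i) Suppose that a perfect fluid and a three-dimensional frozen
network solve the Einstein equations with cosmological constant
$\Lambda$, and that $H(\rho_c+P_c)\neq0$ on a dense set. Then near
each event the metric has the form~(\ref{metric}) with $u=\partial_t$.
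There is a constant $K$ such that Eqs.~(\ref{F1}) and~(\ref{F2}) hold
and
\begin{align}
T_s&=\frac{\tr S}{R^2}\,dt^2-S_{ij}\,dx^idx^j, \label{TsFRW}\\
\kappa S_{ij}&=-{\cal G}_{ij}-Kh_{ij}. \label{static}
\end{align}
All sectional curvatures of $h$ are greater than $K$.}

{\em (ii) Let $(M,h)$ be any Riemannian three-manifold whose sectional
curvatures are greater than $K$, and let $R$, $\rho_c$, $P_c$ solve
Eqs.~(\ref{F1}) and~(\ref{F2}) on an interval $I$. Then there is a
three-dimensional frozen network which, together with this fluid,
makes the metric~(\ref{metric}) a solution of the Einstein equations
on the whole of $I\times M$.}

Part (i) is related to the shear-free conjecture, a proof of which has
recently been announced~\cite{Bassett}. That statement concerns a
barotropic fluid alone, while here there is an anisotropic stress and
no equation of state. We do borrow from that subject the use of a
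fixed metric on the space of flow lines. The curvature bound is
suggested by the picture of strings as conical defects, and has a
geometric precedent in Petrunin's work on polyhedral approximation
with a lower curvature bound~\cite{Petrunin}. There the deficit angles
and the valences of the vertices are free. Here all strings are
identical and meet only in threes.

{\bf Case of an arbitrary metric}: We begin with part (i). In
coordinates adapted to the flow any metric reads
\begin{equation}
ds^2=-N^2(d\tau+A)^2+\gamma_{ij}\,dx^idx^j,
\end{equation}
where $u=N^{-1}\partial_\tau$, and $N$, $A=A_idx^i$ and $\gamma_{ij}$
depend on $\tau$ and $x$.

Let $\gamma_0$ and $\gamma_1$ be the values of $\gamma$ at a junction
at two times. The three tangent vectors of the legs satisfy only one
linear relation, up to scale. Hence Eq.~(\ref{junction}) shows that
their lengths change by a common factor, so $\gamma_1$ is a multiple
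of $\gamma_0$ on their plane. The same holds on limits of such planes.
By the interlacing of eigenvalues, the multiple is the middle
eigenvalue $\sigma$ of $\gamma_1$ relative to $\gamma_0$. Thus at each
point the quadratic form $\gamma_1-\sigma\gamma_0$ vanishes on three
different planes. A nonzero quadratic form has at most two linear
factors, so $\gamma_1=\sigma\gamma_0$.

It follows that $\gamma=U^2h$ with $h$ independent of $\tau$, that is,
the flow is shear-free. Taking $\int NU\,d\tau$ as the new parameter
on each flow line, we obtain
\begin{equation}\label{U}
ds^2=-U^{-2}(d\tau+A)^2+U^2h_{ij}\,dx^idx^j .
\end{equation}
From now on, norms, products and traces of spatial tensors, and the
derivative $\nabla_i$, refer to $h$.

For a sheet $x(\tau,s)$ the square of the area density is
\begin{equation*}
\big|(1+A\cdot x_\tau)\,x_s-(A\cdot x_s)\,x_\tau\big|^2
-U^4|x_\tau\times x_s|^2 .
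\end{equation*}
To first order in $x_\tau$ the density is therefore
$|x_s|(1+A^\perp\cdot x_\tau)$, where $\perp$ denotes the part
orthogonal to $x_s$. For a sheet $I\times c$, with $v$ the unit
tangent of $c$, the Nambu-Goto equation becomes
\begin{equation}\label{NG}
\nabla_vv+(\partial_\tau A)^\perp=0 .
\end{equation}
The first term does not depend on $\tau$, so $\partial_\tau^2A$ is
parallel to $v$. At a junction it is parallel to three different
directions and must vanish. Since the junctions are dense,
\begin{equation}\label{A}
A=\tau\,W(x)+B(x)
\end{equation}
for two one-forms $W$ and $B$ on $M$. Moreover, in Eq.~(\ref{Ts}) we
have $d\Sigma=d\tau\,ds$ and $dV=U^2d\tau\,dV_h$, where $s$ is now arc
length, and the one-form dual to $e$ is $Uv_idx^i$. Thus
\begin{equation}\label{TsU}
T_s=\frac{\tr S}{U^2}\,u^\flat\otimes u^\flat-S_{ij}\,dx^idx^j,
\end{equation}
where $u^\flat=-U^{-1}(d\tau+A)$ and $S$ is defined by
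\begin{equation}\label{S}
\int S^{ij}\phi_{ij}\,dV_h
=\frac{\mu}{2}\int d\Pi(c)\int_c v^iv^j\phi_{ij}\,ds .
\end{equation}
The tensor $S$ is independent of $\tau$. It is positive definite
because the network is three-dimensional.

So far the flow may accelerate and rotate, and we need the Einstein
equations to exclude this. Put $D_i=\nabla_i-A_i\partial_\tau$ and
$(\curl Y)^i=\epsilon^{ijk}D_jY_k$. From the expression for $u^\flat$,
the covariant components of the acceleration and the vorticity are
\begin{equation}\label{aw}
a=-D\ln U-W,\qquad \omega=-\frac{\curl A}{2U^2},
\end{equation}
while $H=\partial_\tau U$. By Eq.~(\ref{A}),
\begin{equation}\label{curlA}
\curl A=\tau\curl W+\curl B-B\times W .
\end{equation}
For any function $F$ we have $\curl DF=-(\partial_\tau F)\curl A$.
Hence $\curl a=-U\partial_\tau(U^{-1}\curl A)$, or
\begin{equation}\label{M1}
\curl a=2U\partial_\tau(U\omega).
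\end{equation}
The source has no energy flux relative to $u$. The momentum constraint
for a shear-free flow~\cite{Ellis}, written in terms of $h$, is then
$2U\,DH=\curl\omega+2a\times\omega$. Since
$\partial_\tau DU=DH-HW$, Eq.~(\ref{aw}) gives
$DH=-\partial_\tau(Ua)$, and so
\begin{equation}\label{M2}
\curl\omega+2a\times\omega=-2U\partial_\tau(Ua).
\end{equation}
Eqs.~(\ref{M1}) and~(\ref{M2}) resemble the Maxwell equations. We
multiply the first by $\omega$ and the second by $a$, and subtract.
The result is an analogue of the Poynting theorem,
\begin{equation}\label{Poynting}
D\cdot(a\times\omega)=\partial_\tau(U^2E),\qquad
E=|a|^2+|\omega|^2 .
\end{equation}

Next we need the components $R_{ij}$ of the spacetime Ricci tensor on
the vectors $\partial_i-A_i\partial_\tau$, which are orthogonal to
$u$. Let $\simeq$ denote equality up to a multiple of $h_{ij}$. The
rescaled metric $-U^{-4}(d\tau+A)^2+h$ defines a semi-Riemannian
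submersion onto $(M,h)$, whose fibres have acceleration
$\tilde a=2a+W$ and vorticity $\omega$. O'Neill's formula for its
Ricci tensor $\tilde R_{ij}$ and the conformal transformation
law~\cite{Besse} give, with $\psi=\ln U$,
\begin{align*}
\tilde R_{ij}&\simeq{\cal R}_{ij}-2\omega_i\omega_j
-\tilde a_i\tilde a_j-D_{(i}\tilde a_{j)},\\
R_{ij}&\simeq\tilde R_{ij}-2D_{(i}D_{j)}\psi+2D_i\psi\,D_j\psi .
\end{align*}
When we substitute $D\psi=-a-W$, the derivatives of $a$ and the mixed
terms $a_{(i}W_{j)}$ cancel. The Einstein equations and
Eq.~(\ref{TsU}) require $R_{ij}\simeq-\kappa S_{ij}$, so that
\begin{multline}\label{TF}
2(a_ia_j+\omega_i\omega_j)\\
\simeq{\cal R}_{ij}+\nabla_{(i}W_{j)}+W_iW_j+\kappa S_{ij}.
\end{multline}

The right hand side does not depend on $\tau$. The tensor
$Q_{ij}=a_ia_j+\omega_i\omega_j$ has smallest eigenvalue zero, so it
is determined by its trace-free part. Therefore $Q$ does not depend on
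$\tau$. Neither does its trace $E$, nor its matrix of cofactors
$(a\times\omega)\otimes(a\times\omega)$, nor, by continuity,
$a\times\omega$. Eq.~(\ref{Poynting}) now becomes
\begin{equation}\label{key}
E\,\partial_\tau U^2=\nabla\cdot(a\times\omega),
\end{equation}
in which only $U$ may depend on $\tau$.

Suppose that $E\neq0$ at an event where $H(\rho_c+P_c)\neq0$.
Reversing time if necessary, we take $H>0$. By Eq.~(\ref{key}),
$U^2=\alpha(x)\tau+\beta(x)$ nearby, with $\alpha>0$. The replacements
\begin{equation*}
h\to\alpha^2h,\qquad U\to\frac{U}{\alpha},\qquad
\tau\to\frac{\alpha\tau+\beta}{\alpha^2}
\end{equation*}
preserve the form~(\ref{U}), and hence everything derived from it. So
we may assume that $U^2=\tau$. Eqs.~(\ref{aw}) and~(\ref{curlA}) give
\begin{align*}
a&=-\frac{W}{2}+\frac{B}{2\tau},\\
\omega&=-\frac{\curl W}{2}-\frac{\curl B-B\times W}{2\tau}.
\end{align*}
The coefficient of $\tau^{-2}$ in $E$ must vanish, so $B=0$ and
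\begin{equation}
ds^2=-\tau^{-1}(d\tau+\tau W)^2+\tau\,h_{ij}\,dx^idx^j .
\end{equation}

A constant rescaling of $\tau$ multiplies this metric by the same
constant. Hence the trace of its Einstein tensor, and the component of
that tensor along $u$, are proportional to $1/\tau$ on each flow line.
The same is true of $T_s$, and therefore
\begin{equation*}
\kappa\rho_c+\Lambda=\frac{\rho_0(x)}{\tau},\qquad
\kappa P_c-\Lambda=\frac{P_0(x)}{\tau}.
\end{equation*}
Here $u=\sqrt\tau\,\partial_\tau$ and $H=1/(2\sqrt\tau)$, so the
conservation of the fluid energy gives $\rho_0=-3P_0$. In particular
$P_0\neq0$, because $\rho_c+P_c\neq0$. The Euler equation
$(\rho_c+P_c)a+DP_c=0$ reduces to
\begin{equation}
dP_0+2P_0W=0 .
\end{equation}
Thus $W$ is closed and $\omega=0$ near the event. But then
Eq.~(\ref{key}) gives $E=0$, a contradiction.

We have shown that $a=\omega=0$ on a dense set, and hence everywhere.
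Locally $u^\flat=-dt$, and $DH=-\partial_\tau(Ua)=0$ implies
$H=H(t)$. Since $H=\partial_t\ln U$, the function $U$ is the product
of a function $R(t)$ and a function of $x$. Absorbing the latter into
$h$, we arrive at Eqs.~(\ref{metric}) and~(\ref{TsFRW}). The
conservation of $T_s$ now says that $\nabla^jS_{ij}=0$, and the
Einstein equations are
\begin{gather}
\tr({\cal G}+\kappa S)=R^2\,(3H^2-\kappa\rho_c-\Lambda),\label{E1}\\
{\cal G}_{ij}+\kappa S_{ij}
=R^2\Big(2\frac{\ddot R}{R}+H^2+\kappa P_c-\Lambda\Big)h_{ij}.
\label{E2}
\end{gather}
The left hand side of Eq.~(\ref{E2}) is independent of $t$ and has no
divergence. So the coefficient of $h_{ij}$ is a constant, which we
call $-K$. This gives Eqs.~(\ref{F2}) and~(\ref{static}), and
Eq.~(\ref{E1}) becomes Eq.~(\ref{F1}). Finally, in three dimensions
the plane with unit normal $\nu$ has sectional curvature
$\sec(\nu^\perp)=-{\cal G}(\nu,\nu)$. Hence
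\begin{equation}\label{sec}
\kappa S(\nu,\nu)=\sec(\nu^\perp)-K,
\end{equation}
and the left hand side is positive. This proves part (i). For this
source the metric~(\ref{metric}), the homogeneity of the cosmic part
and the splitting~(\ref{ansatz}), with $\rho_w=\tr S$, are all
consequences of the field equations.

{\bf Case of a prescribed spatial geometry}: We turn to part (ii).
Define $S$ by Eq.~(\ref{static}). It is positive definite by
Eq.~(\ref{sec}) and has no divergence by the Bianchi identity, and
Eqs.~(\ref{E1}) and~(\ref{E2}) are satisfied. For the
metric~(\ref{metric}) we have $A=0$. By Eqs.~(\ref{junction})
and~(\ref{NG}), a star is then frozen exactly when its legs are
geodesics of $h$ meeting at angles of $120^\circ$. We must find a
measure on such stars that has no free ends and satisfies
Eq.~(\ref{S}).

Let $z=(x,v)$ be a point of the unit tangent bundle, and put
$\bar z=(x,-v)$. We write $z_s$ for the geodesic flow and $X$ for its
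generator. Let $dv$ be the uniform probability measure on the unit
sphere. The measure $dz=dV_h\,dv$ is invariant under the flow and
under $z\mapsto\bar z$.

First we choose the distribution of the string directions,
\begin{equation}\label{f}
f(x,v)=\frac{3}{\mu\sqrt{\det S}}\,\big[S^{-1}(v,v)\big]^{-5/2},
\end{equation}
with the determinant taken in an orthonormal frame. This function is
smooth, positive and even in $v$, and
\begin{equation}\label{moment}
\mu\int f\,v_iv_j\,dv=S_{ij}.
\end{equation}
To see this, write in polar coordinates the second moments of the
centred Gaussian with covariance $S$, and use
$\int_0^\infty y^4e^{-y^2/2}dy=3\sqrt{\pi/2}$. In general $f$ is not
constant along geodesics, and the junctions have to supply the
difference $Xf$. This function is odd in $v$. It also has no dipole
moment, because
\begin{equation}\label{dipole}
\mu\int v_i\,Xf\,dv=\nabla^jS_{ij}=0 .
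\end{equation}

Next we choose the junctions. For a function $\varphi$ on the sphere,
let $C\varphi(v)$ be its mean over the circle $v\cdot w=-1/2$. By the
Funk-Hecke formula, $1+2C$ multiplies the spherical harmonics of
degree $q$ by $1+2{\cal P}_q(-1/2)$, where ${\cal P}_q$ is the
Legendre polynomial. This number vanishes for $q=1$, which expresses
the balance of forces at a junction. On the other hand, Bernstein's
inequality $\sin\theta\,{\cal P}_q(\cos\theta)^2<2/(\pi q)$
\cite{Szego} gives
\begin{equation}
{\cal P}_q(-1/2)^2<\frac{4}{3\sqrt3\,\pi}<\frac14
\qquad(q\geq3).
\end{equation}
So on odd functions without dipole moment, $1+2C$ has an inverse that
is bounded in every Sobolev norm and commutes with orthogonal maps.
Applying it in local orthonormal frames, we obtain a smooth function
$\varphi(x,v)$, defined over all of $M$, with
\begin{equation}\label{phi}
(1+2C)\varphi=Xf .
\end{equation}

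Let $\zeta>0$ be a smooth function for which the metric $\zeta^2h$ is
complete. Such a function always exists~\cite{Nomizu}, and we may take
$\zeta=1$ if $h$ is complete. Choose a smooth function $n(x)$ so large
that, for all $v$,
\begin{equation}\label{n}
n>|\varphi|,\qquad 3n\geq|Xf|+2\zeta f .
\end{equation}
Let $dY$ be the rotation invariant probability measure on triples of
unit vectors with $v_1+v_2+v_3=0$. We distribute the junctions and the
directions of their legs according to the positive measure
\begin{equation}\label{j}
\Big[n+\frac{\varphi(v_1)+\varphi(v_2)+\varphi(v_3)}{3}\Big]
\,dV_h\,dY .
\end{equation}
Under $dY$ each vector is uniformly distributed. Given that it equals
$v$, each of the other two is uniform on the circle $v\cdot w=-1/2$.
By Eq.~(\ref{phi}), the total density of legs that start at $z$ is
\begin{equation}\label{J}
J(z)=3n+(1+2C)\varphi=3n+Xf .
\end{equation}

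It remains to choose the lengths of the legs. Put
$\lambda(z)=J(\bar z)/(2f(z))$. Since $Xf$ is odd, Eqs.~(\ref{n})
and~(\ref{J}) imply
\begin{equation}\label{lambda}
\lambda\geq\zeta,\qquad (X\ln f)(z)=\lambda(\bar z)-\lambda(z).
\end{equation}
We let each leg follow its geodesic and stop at the rate $\lambda$ per
unit length, independently of the other two. A leg that starts at $z$
is then longer than $L$ with probability
$\exp(-\int_0^L\lambda(z_s)ds)$. Every inextendible geodesic ray has
infinite length in the metric $\zeta^2h$, so with probability one the
leg stops inside $M$. This defines the measure ${\cal J}$.

To check that there are no free ends, let
\begin{equation}
\Psi(z,L)=2f(z)\exp\Big(-\int_0^L\lambda(z_s)\,ds\Big).
\end{equation}
Since $J(z)=2f(z)\lambda(\bar z)$, the measure on arcs is
\begin{equation}\label{Pi}
d\Pi=\lambda(\bar z)\,\Psi(z,L)\,\lambda(z_L)\,dz\,dL .
\end{equation}
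The reversal of an arc is the map $(z,L)\mapsto(\overline{z_L},L)$. It
preserves $dz\,dL$ and exchanges the two factors $\lambda$ in
Eq.~(\ref{Pi}). Integrating the second relation in Eq.~(\ref{lambda})
along the arc, we find that it also preserves $\Psi$:
\begin{equation}\label{rev}
\Psi(z,L)=\Psi(\overline{z_L},L).
\end{equation}
Hence $\Pi$ is invariant under reversal.

Lastly, let $\phi(z)$ be a test function. The substitution
$y=\overline{z_s}$ and Eq.~(\ref{rev}) give
\begin{align}
\int d\Pi\int_0^L\phi(z_s)\,ds
&=\int\lambda(\bar z)\Psi(z,s)\phi(z_s)\,dz\,ds\nonumber\\
&=\int\phi(\bar y)\,\lambda(y_s)\Psi(y,s)\,dy\,ds\nonumber\\
&=2\int f\phi\,dy .
\end{align}
So the length of string is locally finite, as is the number of
junctions, whose density is $n$. Together with Eq.~(\ref{moment}),
this identity is Eq.~(\ref{S}). The network is three-dimensional,
because $S$ is positive definite and the density in Eq.~(\ref{j}) is
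positive at every point and for every orientation. This proves
part (ii).

For a first example take the metric~(\ref{sph}), with $K=k-m$. By
Eq.~(\ref{sec}), the radial and lateral pressures of the network are
$P_w^r/R^2$ and $P_w/R^2$, where
\begin{equation}
-\kappa P^r_w=m+\frac{b}{r^3},\qquad
-\kappa P_w=m+\frac{rb'-b}{2r^3},
\end{equation}
and $\rho_w=-P^r_w-2P_w$. These are the static equations of
Ref.~\cite{CAB} for $l=-3m$. A model of that family is thus realized
by a three-dimensional frozen network exactly when $P_w^r<0$ and
$P_w<0$. This holds for large $m$ whenever the curvature of $h$ is
bounded below.

In particular, the Ellis wormhole $k=0$, $b=r_0^2/r$ is realized
exactly for $m>1/r_0^2$. Then $\kappa\rho_w=3m-r_0^2/r^4$, and the
scale factor is that of an open FRW model. It is known that evolving
wormholes can respect the energy conditions~\cite{wormholes}. Here the
source may consist of dust and strings of positive tension, with no
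phantom component. Note, however, that Eq.~(\ref{F1}) makes this
throat larger than the Hubble radius when $\kappa\rho_c+\Lambda\geq0$.

For a second example take any metric on a closed three-manifold, or
any homogeneous metric. Its sectional curvature has a minimum, and the
admissible values of $K$ are precisely those below it. This covers all
Bianchi types, the Kantowski-Sachs models and the eight Thurston
geometries. For the Nil metric $dx^2+dy^2+(dz-x\,dy)^2$ the condition
is $K<-3/4$, and for the Sol metric $e^{2z}dx^2+e^{-2z}dy^2+dz^2$ it
is $K<-1$. The expansion law of a flat FRW model is possible exactly
on the spaces of positive sectional curvature.

{\bf Case of strings without junctions}: One may ask whether a cloud
of unconnected strings, running in all directions, would be enough for
part (ii). In the metric~(\ref{metric}), with $M$ closed, a comoving
cloud is a finite measure on the unit tangent bundle that is invariant
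under the geodesic flow. Its second moment is $S_{ij}\,dV_h/\mu$ and
has no divergence. So Eq.~(\ref{E2}) again forces Eq.~(\ref{static})
with a constant $K$.

Let $h=d\ell^2+r(\ell)^2d\Omega^2$, with $0\leq\ell\leq\pi$, be a
smooth metric on the three-sphere, and write $r_\ell=dr/d\ell$. We
argue as for the Kazdan-Warner identity~\cite{KW}. The field
$Z=r\,\partial_\ell$ satisfies $\nabla_iZ_j=r_\ell h_{ij}$, whence
\begin{equation}
X(Z\cdot v)^3=3r_\ell\,(Z\cdot v)^2 .
\end{equation}
The left hand side has zero integral for every invariant measure, so
$\int r_\ell\,S(Z,Z)\,dV_h=0$. By Eq.~(\ref{sec}),
$\kappa S(Z,Z)=1-r_\ell^2-Kr^2$. Since $r$ vanishes at both poles, the
first and last terms drop out of the integral, and we are left with
\begin{equation}\label{KW}
\int_0^\pi r^2r_\ell^3\,d\ell=0 .
\end{equation}
Now let $r=\sin\ell+\epsilon\,\eta(\ell)$, with $\eta$ supported
inside $(0,\pi)$. The derivative of this integral at $\epsilon=0$ is
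\begin{equation*}
\int_0^\pi\sin\ell\cos\ell\,(6\sin^2\ell-4\cos^2\ell)\,\eta\,d\ell ,
\end{equation*}
which is nonzero for a suitable $\eta$. Thus there are spherically
symmetric metrics, arbitrarily close to the round one, that no
comoving cloud supports for any value of $K$. With junctions, part
(ii) supports them for every $K$ below their least sectional
curvature.

To conclude, the expanding solutions with a perfect fluid having
$\rho_c+P_c\neq0$ and a three-dimensional frozen network are
described, locally, by a solution of the standard Friedmann equations
and a three-metric. The only link between the two is the inequality
$\sec>K$, and every pair that satisfies it is realized globally. The
ansatz of Refs.~\cite{Kim,CAB} is in this way derived, freed from
spherical symmetry, and given a source that obeys its own equations of
motion. These statements concern networks that are exactly comoving
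and are treated in mean field. We have not studied their formation,
their stability, or the corrections due to the gravitational field of
individual strings.

\end{document}
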